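\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{shortassumption}{A\!\!}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Err}{\textnormal{\textsc{Err}}}
\newcommand{\mse}{\textnormal{\textsc{mse}}}
\newcommand{\half}{\tfrac12}

\title{\bf A short proof of the sharp convergence bound\\ for randomized ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $t$ randomized classifiers are combined by majority vote, the prediction error
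fluctuates from run to run, even on a fixed training set. Lopes showed that the variance
of the class-wise error is at most $\frac{1}{4t}[f_l(\frac12)]^2+o(\frac1t)$, where $f_l$
is the density of the mean vote, and that this bound is attained. The known proofs use
normal approximations to the binomial distribution, which must be controlled under an
integral over test points. We give a proof of both statements, about a page long, that
uses no limit theorem or tail bound. Specifically, for every odd $t$, the variance is at
most that of a fixed function of the median of $t$ uniform variables, and two moments of
this median then give the result. The conclusion is non-asymptotic, with the remainder
improved to $\mathcal{O}(t^{-3/2})$. In addition, the same comparison yields short proofs
of the accompanying expectation formula and MSE bound, as well as the variance bound of
Cannings and Samworth.
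\end{abstract}

\section{Introduction}

Bagging and random forests~\cite{breiman1996,breiman2001} make predictions by letting many
randomly generated classifiers vote. Because only finitely many classifiers can be trained,
the error rate is random, and it is natural to ask how quickly this randomness disappears
as the ensemble grows. For binary classification, a sharp answer was given by
Lopes~\cite{lopes}. The purpose of this paper is to show that his answer has an elementary
explanation.

\subsection{Background and setup}

We adopt the setting of~\cite{lopes}. A training set $\D$ of points in $\X\times\{0,1\}$
is used to build classifiers $Q_1,\dots,Q_t:\X\to\{0,1\}$, with average
$\bar Q_t:=\frac1t\sum_{i=1}^t Q_i$. The majority vote at $x$ is
$1\{\bar Q_t(x)\geq\frac12\}$, and whenever this rule is used, we take $t$ to be odd.

\paragraph{Randomized ensembles}
The following condition covers both bagging and random forests.

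\begin{shortassumption}
There is a measurable function $g$, and there are i.i.d.\ random elements
$\xi_1,\xi_2,\dots$ independent of $\D$, such that $Q_i(x)=g(x,\D,\xi_i)$ for all $i$
and $x$.
\end{shortassumption}

\noindent From now on, $\D$ is held fixed, and all probabilities and moments are
conditional on it.

\paragraph{Error rates}
For $l\in\{0,1\}$, let $\mu_l$ be the distribution of a test point from class $l$. The
class-wise error rates are
\begin{equation*}
\Err_{t,1}:=\mu_1\{x:\bar Q_t(x)<\half\}
\qquad\text{and}\qquad
\Err_{t,0}:=\mu_0\{x:\bar Q_t(x)\geq\half\}.
\end{equation*}
They depend on $\xi_1,\dots,\xi_t$, and $\var(\Err_{t,l})$ is called the
\emph{algorithmic variance}.

\paragraph{Problem formulation}
Let $\theta(x):=\E[Q_1(x)]$ be the mean vote at $x$, and let
$F_l(s):=\mu_l\{x:\theta(x)\leq s\}$. The main result of~\cite{lopes} (Theorems 1 and 2
there) says that if $F_l$ has a density $f_l$ that is Lipschitz near $1/2$, then as
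$t\to\infty$ along odd integers,
\begin{equation}\label{target}
\var(\Err_{t,l})\ \leq\ \tfrac{1}{4t}[f_l(\half)]^2+o(\tfrac1t),
\end{equation}
and that equality holds for a particular ensemble with the same function $\theta$. The
difficulty is that \textbf{A1} says nothing about how the votes at different test points
depend on each other.

\subsection{Contributions and related work}

\paragraph{Results on majority voting}
We prove~\eqref{target} and its sharpness together, in two steps. If $U$ is the median of
$t$ independent Uniform$[0,1]$ variables, then the steps are
\begin{equation*}
\var(\Err_{t,l})\ \leq\ \var(F_l(U))\ =\ [f_l(\half)]^2\var(U)+\mathcal{O}(t^{-3/2}),
\qquad\text{where }\ \var(U)=\tfrac{1}{4(t+2)}.
\end{equation*}
The first step holds because two events of given probabilities overlap most when they are
nested. The second is the triangle inequality in $L^2$. In particular, the constant $1/4$
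is read off from the variance of a Beta distribution.

\paragraph{Further consequences}
The same two lemmas give the other theoretical results stated in the main text
of~\cite{lopes}: the formula for $\E[\Err_{t,l}]$, its version for exchangeable sequences,
and the mean-squared error (MSE) bound for an estimator of $f_l(\frac12)$. In the last
case, the dependence on $t$ is improved.

\paragraph{Related work}
The rate $1/t$ for the expected error goes back to Ng and Jordan~\cite{ngjordan}. For the
variance bound, we are aware of two earlier proofs. The proof in~\cite{lopes} first
establishes that the bias is $\mathcal{O}(1/t)$. It then splits $\X$ at the decision
boundary, rescales a double integral by $\sqrt t$, finds the limit of the integrand from
Donsker's theorem, dominates it using Hoeffding's inequality, and evaluates a Gaussian
integral. Sharpness is a separate argument, based on the central limit theorem for
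quantiles, the delta method, and lower semicontinuity of the variance. The second proof is
due to Cannings and Samworth~\cite[Proposition 4]{cannings}, who allow a general voting
threshold and assume that $F_l$ is twice differentiable there. Their approach is built on
Edgeworth-type approximations that are uniform in the binomial parameter. None of these
steps is needed below. (A bootstrap analysis is also given in~\cite{lopes2019}, but its
theory concerns the special ensemble~\eqref{circ} and a multi-class version of it.)

Several of our ingredients come from~\cite{lopes}. That paper introduces the
ensemble~\eqref{circ}, notes that it has the same mean error as the original one, and
expresses its error through a sample median. It also bounds a joint probability by the
smaller of the two marginal ones, and it suggests heuristically, via Slepian's lemma,
that~\eqref{circ} should be extremal in the limit. What we add is the observation that the
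bound by the smaller marginal is an \emph{equality} for~\eqref{circ} at every $t$, so that
the double integral never has to be analyzed. This is an instance of the classical
principle that, with the marginals fixed, a sum is most variable when its terms are
comonotonic~\cite{meilijson,kaas}. Our moment calculation uses the standard Stein identity
for the Beta distribution (e.g.~\cite{goldstein}). We prove what we need of both, and no
result of~\cite{lopes} or~\cite{cannings} is assumed.

\paragraph{Outline}
Section~\ref{sec:main} states the results on voting, and Section~\ref{sec:est} treats
estimation. The complete proof of~\eqref{target} and its sharpness occupies
Appendices~\ref{app:compare}--\ref{app:main}. The rest of the appendix deals with the
further consequences.

\paragraph{Notation and terminology}
We write $\|Z\|_q:=(\E|Z|^q)^{1/q}$ and $\sd(Z):=\sqrt{\var(Z)}$. The variables
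$U_1,\dots,U_t$ are i.i.d.\ Uniform$[0,1]$, independent of $\D$, and $U_{(k)}$ is the $k$th
smallest of them. We use the textbook fact that $U_{(k)}$ has a density proportional to
$u^{k-1}(1-u)^{t-k}$ on $[0,1]$~\cite[Sec.~2.1]{david}.

\section{Results on majority voting}\label{sec:main}

Our regularity condition is the one used in~\cite{lopes}.

\begin{shortassumption}
For $l\in\{0,1\}$, the distribution function $F_l$ has a density $f_l$, and there are
constants $\kappa>0$ and $\delta\in(0,\frac12)$ such that $f_l$ is $\kappa$-Lipschitz on
$[\frac12-\delta,\frac12+\delta]$.
\end{shortassumption}

\subsection{Comparison with an order statistic}

Following~\cite{lopes}, define the classifiers
\begin{equation}\label{circ}
Q_i^\circ(x):=1\{U_i\leq\theta(x)\}.
\end{equation}
They satisfy \textbf{A1}, and have the same functions $\theta$ and $F_l$ as $\{Q_i\}$. A
superscript $\circ$ will mark any quantity computed from them. Next, for
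$k\in\{1,\dots,t\}$, let
\begin{equation*}
G_{k,l}:=\mu_l\{x: t\bar Q_t(x)<k\}
\end{equation*}
be the mass of the test points that receive fewer than $k$ votes. Thus,
\begin{equation}\label{link}
\Err_{t,1}=G_{k,1}\quad\text{and}\quad\Err_{t,0}=1-G_{k,0}
\qquad\text{when }\ k=\tfrac{t+1}{2}.
\end{equation}

\begin{lemma}\label{lem:compare}
Suppose \textbf{A1} holds. For $l\in\{0,1\}$ and $1\leq k\leq t$, we have
$G_{k,l}^\circ=F_l(U_{(k)})$ almost surely, and
\begin{equation*}
\E[G_{k,l}]=\E[F_l(U_{(k)})],\qquad \var(G_{k,l})\leq\var(F_l(U_{(k)})).
\end{equation*}
\end{lemma}

\begin{lemma}\label{lem:moments}
For $1\leq k\leq t$, let $p=\frac{k}{t+1}$ and $W=U_{(k)}-p$. Then,
\begin{equation*}
\E[W]=0,\qquad \E[W^2]=\frac{p(1-p)}{t+2},\qquad \E[W^4]\leq\frac{1}{4t^2}.
\end{equation*}
\end{lemma}

\paragraph{Remarks}
Lemma~\ref{lem:compare} requires no regularity of $F_l$. Only the case $k=\frac{t+1}{2}$,
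where $p=\frac12$, is needed for Theorems~\ref{thm:var} and~\ref{thm:attain}.

\subsection{The variance bound and its sharpness}

For $|w|\leq\frac12$, let $R_l(w):=F_l(\half+w)-F_l(\half)-f_l(\half)w$ be the error in
linearizing $F_l$, and put
\begin{equation*}
C_l:=\sup_{0<|w|\leq1/2}\ |R_l(w)|/w^2 .
\end{equation*}

\begin{theorem}\label{thm:var}
Under \textbf{A1} and \textbf{A2}, the constant $C_l$ is finite for $l\in\{0,1\}$, and for
every odd $t$,
\begin{equation*}
\sd(\Err_{t,l})\ \leq\ \frac{f_l(\half)}{2\sqrt{t+2}}+\frac{C_l}{2t}.
\end{equation*}
In particular, $\var(\Err_{t,l})\leq\frac{1}{4t}[f_l(\half)]^2+\mathcal{O}(t^{-3/2})$.
\end{theorem}

\begin{theorem}\label{thm:attain}
Under the same conditions, for every odd $t$,
\begin{equation*}
\bigg|\sd(\Err^\circ_{t,l})-\frac{f_l(\half)}{2\sqrt{t+2}}\bigg|\ \leq\ \frac{C_l}{2t}.
\end{equation*}
In particular, $\var(\Err^\circ_{t,l})=\frac{1}{4t}[f_l(\half)]^2+\mathcal{O}(t^{-3/2})$.
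\end{theorem}

\paragraph{Remarks}
These statements contain Theorems 1 and 2 of~\cite{lopes}, under the same assumptions. As
in that paper, $f_l$ may vanish at $1/2$, and may be unbounded away from $1/2$. When $F_l$
is uniform, we have $C_l=0$, and the largest possible algorithmic variance is exactly
$\frac{1}{4(t+2)}$.

\subsection{Two corollaries}

The lemmas also determine the mean. Put $\err_{\infty,1}:=F_1(\half)$ and
$\err_{\infty,0}:=1-F_0(\half)$.

\begin{corollary}\label{cor:mean}
Under \textbf{A1} and \textbf{A2}, we have
$|\E[\Err_{t,l}]-\err_{\infty,l}|\leq\frac{C_l}{4(t+2)}$ for every odd $t$. If $f_l$ is
also differentiable at $1/2$, then as $t\to\infty$ along odd integers,
\begin{equation*}
\E[\Err_{t,l}]=\err_{\infty,l}+\tfrac{2l-1}{8t}f_l'(\half)+o(\tfrac1t).
\end{equation*}
\end{corollary}

\paragraph{Remarks}
This is Lemma 1 of~\cite{lopes}, except that the sign $2l-1$, which matters for $l=0$, is
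omitted there. Corollary 1 of that paper, on exchangeable Bernoulli sequences with mixing
distribution $F$, is the special case where $\X=[0,1]$, the measure $\mu_1$ has
distribution function $F$, and $Q_i(x)=1\{U_i\leq x\}$.

\medskip
Next, consider the rule $1\{\bar Q_t(x)\geq\alpha\}$ for a fixed $\alpha\in(0,1)$ and any
$t\geq1$. Let $\Err_{t,l}(\alpha)$ denote its error rate on class $l$.

\begin{corollary}\label{cor:alpha}
Suppose \textbf{A1} holds, and $F_l$ is differentiable at $\alpha$. Then,
\begin{equation*}
\limsup_{t\to\infty}\,t\var(\Err_{t,l}(\alpha))\ \leq\
\lim_{t\to\infty}t\var(\Err^\circ_{t,l}(\alpha))\ =\ \alpha(1-\alpha)[F_l'(\alpha)]^2.
\end{equation*}
\end{corollary}

\paragraph{Remarks}
Suppose the condition holds for both classes, and let $\pi_0,\pi_1$ be the class
proportions. Since standard deviations are subadditive, the total error
$\sum_l\pi_l\Err_{t,l}(\alpha)$ has variance at most
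$\frac1t\alpha(1-\alpha)[\sum_l\pi_lF_l'(\alpha)]^2+o(\frac1t)$. This is Proposition 4
of~\cite{cannings}, with one derivative assumed instead of two.

\section{A guarantee for the hold-out estimator}\label{sec:est}

Let $\tilde X_1,\dots,\tilde X_m$ be i.i.d.\ samples from $\mu_l$, independent of the
ensemble. With the rectangular kernel and a bandwidth $h>0$, the estimator of
$f_l(\frac12)$ proposed in~\cite{lopes} is
\begin{equation*}
\widehat f:=\frac{1}{2mh}\sum_{j=1}^m1\big\{|\bar Q_t(\tilde X_j)-\half|\leq h\big\},
\end{equation*}
and we write $\mse(\widehat f):=\E[(\widehat f-f_l(\half))^2]$.

\begin{theorem}\label{thm:mse}
Suppose \textbf{A1} and \textbf{A2} hold, and that $f_l^{(\beta-1)}$ is Lipschitz on
$[\frac12-\delta,\frac12+\delta]$, where $\beta\in\{1,2\}$. Then, there is a constant $c$
not depending on $t$, $m$, or $h$, such that whenever $t^{-1/2}\leq h<\delta$,
\begin{equation*}
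\mse(\widehat f)\ \leq\ c\Big(h^{2\beta}+\frac{1}{mh}+\frac{1}{th^2}\Big).
\end{equation*}
\end{theorem}

\paragraph{Remarks}
Let $N=\min\{m,\sqrt t\}$ and $h=N^{-1/(2\beta+1)}$. Then $h\geq t^{-1/2}$, and the three
terms are at most $h^{2\beta}$, $h^{2\beta}$, and $h^{4\beta}$. Hence,
$\mse(\widehat f)\leq3cN^{-2\beta/(2\beta+1)}$ once $h<\delta$, which is Theorem 3
of~\cite{lopes}. Alternatively, the choice $h=\max\{m^{-1/(2\beta+1)},t^{-1/(2\beta+2)}\}$
gives the rate $m^{-2\beta/(2\beta+1)}+t^{-\beta/(\beta+1)}$, whose second term improves on
$t^{-\beta/(2\beta+1)}$.

\appendix
\section{Proofs}

We fix $l$, and drop it from $\mu_l$, $F_l$, $f_l$, $R_l$, $C_l$, and $G_{k,l}$.

\subsection{Proof of Lemma~\ref{lem:compare} (comparison)}\label{app:compare}

For $x\in\X$, consider the events
\begin{equation*}
A_x:=\{t\bar Q_t(x)<k\}
\qquad\text{and}\qquad
A_x^\circ:=\{t\bar Q^\circ_t(x)<k\}=\{U_{(k)}>\theta(x)\}.
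\end{equation*}
Both vote counts are Binomial$(t,\theta(x))$, and so $\P(A_x)=\P(A_x^\circ)$. Also, of any
two events $A^\circ_x$ and $A^\circ_{x'}$, one contains the other. Therefore,
\begin{equation*}
\P(A_x\cap A_{x'})\ \leq\ \min\{\P(A^\circ_x),\P(A^\circ_{x'})\}\ =\
\P(A^\circ_x\cap A^\circ_{x'}).
\end{equation*}
By Fubini's theorem, $\E[G_k]=\int\P(A_x)\,d\mu(x)$ and
$\E[G_k^2]=\iint\P(A_x\cap A_{x'})\,d\mu(x)d\mu(x')$, and likewise for $G_k^\circ$. Hence,
$\E[G_k]=\E[G_k^\circ]$ and $\var(G_k)\leq\var(G_k^\circ)$. Finally,
$G_k^\circ=\mu\{x:\theta(x)<U_{(k)}\}$. This equals $F(U_{(k)})$ unless $U_{(k)}$ is one of
the countably many jump points of $F$, which has probability zero.\qed

\subsection{Proof of Lemma~\ref{lem:moments} (moments)}

Write $U=U_{(k)}$, and let $\rho(u)\propto u^{k-1}(1-u)^{t-k}$ be its density. The function
$u(1-u)\rho(u)$ vanishes at $0$ and $1$, and has derivative $-(t+1)(u-p)\rho(u)$. So, for
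any polynomial $\phi$, integration by parts gives
\begin{equation*}
(t+1)\,\E[W\phi(W)]=\E[U(1-U)\phi'(W)].
\end{equation*}
Taking $\phi=1$ gives $\E[W]=0$, and taking $\phi(w)=w$ gives
$(t+1)\E[W^2]=p(1-p)-\E[W^2]$. Lastly, $\phi(w)=w^3$ gives
$(t+1)\E[W^4]\leq\frac34\E[W^2]\leq\frac{3}{16(t+2)}$, and so
$\E[W^4]\leq\frac{1}{4t^2}$.\qed

\subsection{Proof of Theorems~\ref{thm:var} and~\ref{thm:attain} (variance bound and
sharpness)}\label{app:main}

For $|w|\leq\delta$, we have
$|R(w)|=|\int_0^w(f(\half+s)-f(\half))\,ds|\leq\kappa w^2/2$. Since $R$ is also bounded on
$[-\frac12,\frac12]$, it follows that $C<\infty$. Now let $k=\frac{t+1}{2}$ and
$W=U_{(k)}-\frac12$, so that
\begin{equation}\label{linear}
F(U_{(k)})=F(\half)+f(\half)W+R(W).
\end{equation}
By Lemma~\ref{lem:moments}, we have $\sd(W)=\frac{1}{2\sqrt{t+2}}$ and
$\|W^2\|_2\leq\frac{1}{2t}$. The triangle inequality then gives
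\begin{equation*}
\bigg|\sd(F(U_{(k)}))-\frac{f(\half)}{2\sqrt{t+2}}\bigg|
\ \leq\ \sd(R(W))\ \leq\ \|R(W)\|_2\ \leq\ C\|W^2\|_2\ \leq\ \frac{C}{2t}.
\end{equation*}
By~\eqref{link} and Lemma~\ref{lem:compare}, we have
$\sd(\Err_{t,l})\leq\sd(\Err^\circ_{t,l})=\sd(F(U_{(k)}))$, which proves both
theorems.\qed

\subsection{Proof of Corollary~\ref{cor:mean} (expectation formula)}

Keep $k$ and $W$ as above. Combining~\eqref{link}, Lemma~\ref{lem:compare},
and~\eqref{linear} with $\E[W]=0$ gives
\begin{equation*}
\E[\Err_{t,l}]-\err_{\infty,l}=(2l-1)\,\E[R(W)].
\end{equation*}
The first claim follows from $|\E[R(W)]|\leq C\,\E[W^2]=\frac{C}{4(t+2)}$. If $f'(\frac12)$
exists, then $R(w)=\frac12f'(\half)w^2+o(w^2)$ as $w\to0$. Since $R$ is bounded, for each
$\ve>0$ there is a constant $K_\ve$ such that
$|R(w)-\frac12f'(\half)w^2|\leq\ve w^2+K_\ve w^4$ for all $|w|\leq\frac12$. By
Lemma~\ref{lem:moments},
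\begin{equation*}
\bigg|\E[R(W)]-\frac{f'(\half)}{8(t+2)}\bigg|\ \leq\ \frac{\ve}{4t}+\frac{K_\ve}{4t^2}.
\end{equation*}
Multiply by $t$, let $t\to\infty$, and then let $\ve\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:alpha} (general thresholds)}

If $1\leq k\leq t$ and $0\leq k-t\alpha\leq1$, then $|p-\alpha|\leq\frac{1}{t+1}$, and
Lemma~\ref{lem:moments} implies
\begin{equation}\label{near}
\|U_{(k)}-\alpha\|_2\ \leq\ \|U_{(k)}-\alpha\|_4\ \leq\
\frac{1}{\sqrt{2t}}+\frac{1}{t+1}\ \leq\ \frac{2}{\sqrt t}.
\end{equation}
Take $k=\lceil t\alpha\rceil$, so that $\Err_{t,l}(\alpha)$ is $G_k$ or $1-G_k$. Since $F$
is bounded, and is differentiable at $\alpha$, for each $\ve>0$ there is a constant $K_\ve$
such that
\begin{equation*}
|F(s)-F(\alpha)-F'(\alpha)(s-\alpha)|\leq\ve|s-\alpha|+K_\ve(s-\alpha)^2
\qquad\text{for all }s\in[0,1].
\end{equation*}
The triangle inequality and~\eqref{near} now give
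\begin{equation*}
\sqrt t\,\big|\sd(F(U_{(k)}))-F'(\alpha)\sd(U_{(k)})\big|\ \leq\ 2\ve+4K_\ve/\sqrt t .
\end{equation*}
Because $\ve$ is arbitrary and $t\var(U_{(k)})\to\alpha(1-\alpha)$, we conclude that
$t\var(F(U_{(k)}))\to\alpha(1-\alpha)[F'(\alpha)]^2$. The result follows from
Lemma~\ref{lem:compare}.\qed

\subsection{Proof of Theorem~\ref{thm:mse} (MSE bound)}

If $h>\delta/2$, then $0\leq\widehat f\leq1/\delta$ and
$h^{2\beta}\geq(\delta/2)^{2\beta}$, so the claim holds for a large enough $c$. Hence, we
may assume $h\leq\delta/2$. Put $\alpha_\pm=\frac12\pm h$, as well as
$k_-=\lceil t\alpha_-\rceil$ and $k_+=\lfloor t\alpha_+\rfloor+1$. These integers lie in
$\{1,\dots,t\}$ and satisfy $0\leq k_\pm-t\alpha_\pm\leq1$. Conditionally on the ensemble,
$2mh\widehat f$ is Binomial$(m,G_{k_+}-G_{k_-})$. So, if $Z:=(G_{k_+}-G_{k_-})/(2h)$, then
$\widehat f$ has conditional mean $Z$ and conditional variance at most $Z/(2mh)$, which
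gives
\begin{equation}\label{msesplit}
\mse(\widehat f)\ \leq\ \|Z-f(\half)\|_2^2+\frac{\E[Z]}{2mh}.
\end{equation}

Let $I=[\frac12-\delta,\frac12+\delta]$ and $L=\max\{\sup_If,\,2/\delta\}$. Then
$|F(s)-F(\alpha_\pm)|\leq L|s-\alpha_\pm|$ for all $s\in[0,1]$, because $f\leq L$ on $I$,
and the right side is at least $1$ when $s\notin I$. By the two relations in
Lemma~\ref{lem:compare}, followed by~\eqref{near},
\begin{equation*}
\|G_{k_\pm}-F(\alpha_\pm)\|_2\ \leq\ \|F(U_{(k_\pm)})-F(\alpha_\pm)\|_2\ \leq\
2L/\sqrt t.
\end{equation*}
Also, if $\kappa_\beta$ is the Lipschitz constant of $f^{(\beta-1)}$ on $I$, then
\begin{equation*}
\bigg|\frac{F(\alpha_+)-F(\alpha_-)}{2h}-f(\half)\bigg|
=\bigg|\frac{1}{2h}\int_{-h}^{h}\big(f(\half+s)-f(\half)\big)ds\bigg|
\ \leq\ \kappa_\beta h^\beta,
\end{equation*}
where for $\beta=2$ we use the fact that $f'(\frac12)s$ integrates to zero. Altogether,
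\begin{equation*}
\|Z-f(\half)\|_2\ \leq\ \kappa_\beta h^\beta+\frac{2L}{h\sqrt t}.
\end{equation*}
Since $t^{-1/2}\leq h<1$, this also shows $\E[Z]\leq f(\half)+\kappa_\beta+2L$. Inserting
both bounds into~\eqref{msesplit} completes the proof.\qed

\end{document}
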